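\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}

\numberwithin{equation}{section}

\title[Infinitely many knots with the same trace]
{Infinitely many knots with the same trace via a torus bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abe, Jong, Luecke and Osoinach that, for
every integer $n$, infinitely many knots in $S^3$ have diffeomorphic $n$-traces.
The diffeomorphisms come from pushing the attaching circle of a $2$-handle around
a torus bundle. The knots are told apart by the number of times their dual knots
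meet an incompressible torus. The argument treats $n=0$ and $n\neq 0$ alike, and
uses no knot polynomials, hyperbolic geometry or computer calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot $K$ in $S^3$ and an integer $n$ determine a $4$-manifold, the
\emph{$n$-trace} $X_K(n)$, which is $B^4$ together with an $n$-framed $2$-handle
along $K$. Its boundary is the $n$-surgery $M_K(n)$. Problem 3.6(D) of Kirby's
list~\cite{Kirby}, posed by Clark, asks whether for a fixed $n$ one $3$-manifold
can be $M_K(n)$ for infinitely many $K$. Osoinach~\cite{Osoinach} found examples
with $n=0$ by twisting along an annulus, and Abe, Jong, Omae and
Takeuchi~\cite{AJOT} found examples with the same $0$-trace. Abe, Jong, Luecke and
Osoinach then settled the problem and its $4$-dimensional version for all $n$.

\begin{thm}[{\cite[Theorem 1.2]{AJLO}}]\label{thm:main}
Let $n$ be any integer. There are pairwise distinct knots $J_0,J_1,J_2,\dots$ in
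$S^3$ with
\[ X_{J_k}(n)\approx X_{J_0}(n)\qquad\text{for all } k. \]
\end{thm}

\noindent
Throughout, manifolds are smooth and oriented, and $\approx$ denotes an
orientation-preserving diffeomorphism.

In \cite{AJLO}, a diffeomorphism of the boundaries is built from a sequence of
Kirby moves, and is extended over the traces by Akbulut's carving lemma, which
rests on Cerf's theorem. For $n\ne0$ the knots are distinguished by the degrees of
their Alexander polynomials, through an induction on ``good'' annulus
presentations. The case $n=0$ is taken from \cite{AJOT} and uses hyperbolic
volume. Dualizable patterns and RGB diagrams have since clarified the
diffeomorphisms \cite{MP,Piccirillo,Tagami}. The recent treatment of infinite
families by Baker, Kegel and Motegi~\cite{BKM} still distinguishes the knots by
good annulus presentations for $n\neq0$, and by a computer-verified hyperbolic
structure for $n=0$.

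Our proof has two steps. In Section~\ref{sec:construction}, we write the trace of
any band sum of the Hopf link as $W\cup(\text{$2$-handle})$, where $\partial W$ is
a torus bundle and the attaching circle meets one of the fibers exactly once. Each
time we push this circle around the bundle, we see the same $4$-manifold as a knot
trace again. In Section~\ref{sec:proof}, we start from the connected sum of torus
knots $J_0=T_{2,3}\#T_{2,-5}$. For $n\geq0$ its $n$-surgery contains a unique
incompressible torus, and the minimal intersection number of this torus with the
dual knot of $J_k$ is $2s_k$, where
\begin{equation}\label{eq:s}
s_0=0,\qquad s_1=1,\qquad s_{k+1}=(n+2)s_k-s_{k-1}.
\end{equation}
These numbers increase, so the knots are distinct. Apart from basic handle
theory~\cite[Chapters 4 and 5]{GS} and cut-and-paste arguments, we quote two
classical facts, stated in subsection~\ref{ssec:lemma}. One concerns torus knot
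exteriors and the other amalgamated products.

Several ingredients have earlier sources. Band sums of the Hopf link are also the
starting point of \cite{AJOT,AJLO}, and a matrix with the same trace as our
monodromy occurs in an intersection count in \cite[Section 3.3]{AJLO}. Canceling a
$1$-handle in different ways is the mechanism of \cite{Piccirillo}. For $n=0$, our
$W$ is a fishtail neighborhood up to orientation. The monodromy of its boundary
was exploited by Gompf~\cite{Gompf}, whose lemma was applied to annulus twists by
Abe and Tange~\cite[Section 4]{AT}; Nakamura~\cite[Section 6]{Nakamura} obtains
diffeomorphisms of $0$-traces from this symmetry. Section~\ref{sec:construction}
is a version of that idea for every framing. Varvarezos~\cite{Varvarezos} observed
that the mirror image of our $J_0$ is a band sum of the Hopf link, and used this
to show that it has infinitely many non-characterizing slopes. Finally, Osoinach's
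examples also start from a composite knot, and the intersection number that we use
is the hitting number studied by Teragaito~\cite{Teragaito}.

\section{Construction of knots}\label{sec:construction}

In subsection~\ref{ssec:sum}, we recall the standard description of integer
surgery on a connected sum, allowing the two summands to lie in the same manifold.
In subsection~\ref{ssec:bundle}, we apply it to the Hopf link and construct the
knots (Theorem~\ref{thm:construction}).

We write $N(L)$ for a closed tubular neighborhood of a knot $L$. If $L$ is framed,
its \emph{dual knot} $L^*$ is the core of the solid torus attached in the surgery
on $L$, that is, the belt circle of the $2$-handle.

\subsection{Surgery on a sum}\label{ssec:sum}

Let $L_0\cup L_1$ be an oriented framed link in a closed $3$-manifold $Z$, which
may be disconnected, and let $E$ be its exterior. Use the framings to write
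$N(L_i)=L_i\times D^2$, with oriented meridian $\mu_i$ and framing curve
$\lambda_i$. Choose arcs $I_i\subset L_i$ and an orientation-reversing
diffeomorphism $(L_1,I_1)\to(L_0,I_0)$. Its product with the identity of $D^2$ is
a map $g\colon N(L_1)\to N(L_0)$ with
\begin{equation}\label{eq:g}
g(\mu_1)=\mu_0,\qquad g(\lambda_1)=-\lambda_0 .
\end{equation}

\begin{defn}\label{def:sum}
Remove the interiors of the balls $B_i=I_i\times D^2$ from $Z$, and glue
$\partial B_1$ to $\partial B_0$ by $g$. In the resulting manifold, the remaining
arcs of $L_0$ and $L_1$ form a framed knot $L$, the \emph{sum} of $L_0$ and $L_1$.
\end{defn}

When $Z=S^3\sqcup S^3$ with one knot in each component, this is the usual
connected sum, and the framings add.

Let $E/g$ be the result of gluing the two boundary tori of $E$ by $g$. The torus
$\partial N(L_0)\subset E/g$ is the union of the annulus
$A=I_0\times\partial D^2$ and a complementary annulus $A'$.

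\begin{lem}\label{lem:sum}
Surgery on $L$ yields $E/g$. The attached solid torus is a thickening of $A'$, and
the sphere $\partial B_0$ meets the exterior of $L$ in $A$.
\end{lem}

\begin{proof}
Take $N(L)$ to be the union of what remains of $N(L_0)$ and $N(L_1)$. The exterior
of $L$ is then $E$ with only the annuli $I_i\times\partial D^2$ glued together.
This is $E/g$ cut open along $A'$, so we recover $E/g$ by filling in a thickened
copy of $A'$. A thickened spanning arc of $A'$ is a meridian disk of this solid
torus. Its boundary consists of the remaining arcs of $\lambda_0$ and $\lambda_1$,
and so is the framing curve of $L$.
\end{proof}

\subsection{Pushing a handle around a torus bundle}\label{ssec:bundle}

Let $H_0\cup H_1$ be the oriented Hopf link with linking number $-1$. Let $K$ be
the band sum of $H_0$ and $H_1$ along any band $b$ compatible with the
orientations. The core of $b$ crosses the torus $T=\partial N(H_0)$ at one point
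$p$. Identify $T$ with $\R^2/\Z^2$ so that $p$ is the origin and the coordinate
circles are meridians $\mu$ and preferred longitudes $\lambda$ of $H_0$. Since $b$
can be made as narrow as we like, we regard curves and homotopies in
$T\setminus\{p\}$ as lying in the exterior of $K$, and hence in $M_K(n)$.

\begin{thm}\label{thm:construction}
Let $n$ be an integer, and define $s_k$ by \eqref{eq:s}. For each $k\geq0$ there
are a knot $J_k$ in $S^3$, with $J_0=K$, and a diffeomorphism
$X_{J_k}(n)\approx X_K(n)$ which takes $J_k^*$ to a straight closed curve in
$T\setminus\{p\}$ of class $s_{k+1}\mu+s_k\lambda$.
\end{thm}

\begin{proof}
We first add a canceling pair of handles to $X_K(n)$. Give $H_0$ the framing $0$
and $H_1$ the framing $n+2$, and use the notation of subsection~\ref{ssec:sum}
with $Z=S^3$ and $L_i=H_i$. Choose coordinates so that
$b\cap N(H_i)=I_i\times R$ for a radius $R$ of $D^2$, and so that $g$ matches the
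two ends of the core of $b\cap E$. Attach a $1$-handle to $B^4$ along
$B_0\cup B_1$, and then a $2$-handle along the sum $L$ of $H_0$ and $H_1$. Call
the result $W$.

The strip $b\cap E$ closes up over the $1$-handle to an annulus. Let $\gamma$ be
the core of this annulus, framed by the annulus, and let $h_\gamma$ be a
$2$-handle attached along $\gamma$. It cancels the $1$-handle. In the
cancellation, the two strands of $L$ on the $1$-handle slide over $h_\gamma$ and
become the two sides of $b$. Thus $L$ becomes $K$, with the band sum framing
$0+(n+2)+2\lk(H_0,H_1)=n$. Hence
\begin{equation}\label{eq:trace}
W\cup h_\gamma\approx X_K(n),
\end{equation}
and this identification does not move the part of $E$ away from $b$.

Next we look at $\partial W$, which is $E/g$ by Lemma~\ref{lem:sum}. The exterior
$E$ of the Hopf link is $T\times[0,1]$, so $\partial W$ is a torus bundle with
fiber $T$. Every diffeomorphism of $T$ is isotopic to a linear one, so we may
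write
\[ \partial W=(T\times\R)\big/\,(z,t+1)\sim(\phi(z),t),\qquad T=T\times\{0\}, \]
with $\phi$ linear. In particular $\phi(p)=p$. In $H_1(E)=H_1(T)$, linking numbers
give
\[ \mu_0=\mu,\qquad \lambda_0=\lambda=-\mu_1,\qquad \lambda_1=(n+2)\mu_1-\mu_0 . \]
So \eqref{eq:g} says that $\phi(\lambda)=-\mu$ and $\phi(\mu)=(n+2)\mu+\lambda$.
By induction,
\begin{equation}\label{eq:phi}
\phi^k(\mu)=s_{k+1}\mu+s_k\lambda .
\end{equation}

Now we move $\gamma$. Translation of $\R$ by $t$ defines an isotopy $\Phi_t$ of
$\partial W$, and $\Phi_k$ maps $T$ to itself by $\phi^k$. Let $\gamma_k$ be the
framed knot $\Phi_k^{-1}(\gamma)$. Being isotopic to the identity, $\Phi_k$
extends over $W$ by means of a collar, and then to a diffeomorphism
\begin{equation}\label{eq:isotopy}
W\cup h_{\gamma_k}\approx W\cup h_\gamma .
\end{equation}

The knot $\gamma$ meets $T=A\cup A'$ only at the point $p\in\operatorname{int}A$,
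and does so transversely. Since $\Phi_k$ preserves $T$ and $p$, the same holds for
$\gamma_k$. By Lemma~\ref{lem:sum}, $\gamma_k$ lies in the exterior of $L$ and
crosses the belt sphere $\partial B_0$ of the $1$-handle exactly once. Therefore
$h_{\gamma_k}$ cancels the $1$-handle. What is left of $W\cup h_{\gamma_k}$ is a
$4$-ball with the $2$-handle along $L$, that is, a trace $X_{J_k}(m)$ with
$J_k^*=L^*$. By \eqref{eq:trace} and \eqref{eq:isotopy} we have
$X_{J_k}(m)\approx X_K(n)$, and comparing intersection forms gives $m=n$.

Finally, $L^*$ is the core of $A'$, a meridian on $T$ which misses $p$. Its image
under \eqref{eq:isotopy} is the straight curve $\phi^k(L^*)$, which also misses
$p$ and has the class \eqref{eq:phi}.
\end{proof}

\begin{rem}
The knots are explicit. The cancellation exhibits $J_k$ as a band sum of the Hopf
link, and the framed core of its band is the image of that of $b$ under the map
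$\phi^{-k}\times\mathrm{id}$ of $E=T\times[0,1]$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to choose a band for which the knots $J_k$ are distinct. In
subsection~\ref{ssec:hitting}, we make this choice and deduce
Theorem~\ref{thm:main} from an intersection count (Lemma~\ref{lem:hitting}). The
count is carried out in subsection~\ref{ssec:lemma}.

\subsection{A composite knot and the hitting number}\label{ssec:hitting}

Draw the Hopf link as the closure of the $2$-braid $\sigma^3\sigma^{-5}$, oriented
counterclockwise, as on the left of Figure~\ref{fig:knot}. Its linking number is
$-1$. Since $3$ and $5$ are odd, the upper inner arc and the lower outer arc
belong to one component $H_0$, and the other two arcs belong to $H_1$. Let $b$ be
the flat vertical band joining the two inner arcs. The band sum is
\[ K=T_{2,3}\,\#\,T_{2,-5}. \]
Its decomposing sphere $S$ is the plane through the core of $b$ perpendicular to
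the page, together with $\infty$.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \x in {0,7}{
  \begin{scope}[xshift=\x cm]
  \draw (-2.3,-.5) rectangle (-.7,.5); \node at (-1.5,0) {$3$};
  \draw (.7,-.5) rectangle (2.3,.5);   \node at (1.5,0) {$-5$};
  \draw[thick] (2,.5) arc (0:180:2 and 1.5);
  \draw[thick] (-2,-.5) arc (180:360:2 and 1.5);
  \end{scope}}
\fill[gray!50] (-.1,-1.2) rectangle (.1,1.2);
\draw[thick] (1,.5) arc (0:180:1 and .7);
\draw[thick] (-1,-.5) arc (180:360:1 and .7);
\node at (.35,0) {$b$};
\node at (0,1.5) {$H_0$};    \node at (0,-1.55) {$H_1$};
\node at (1.8,1.8) {$H_1$};  \node at (1.8,-1.8) {$H_0$};
\begin{scope}[xshift=7cm]
\draw[thick] (-1,.5) arc (180:0:.35) -- (-.3,-.5) arc (0:-180:.35);
\draw[thick] (1,.5) arc (0:180:.35) -- (.3,-.5) arc (180:360:.35);
\draw[dashed] (0,-2.5) -- (0,2.5) node[right] {$S$};
\node at (1.8,-1.8) {$K$};
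\end{scope}
\end{tikzpicture}
\caption{The Hopf link with the band $b$, and the knot $K$. The boxes contain
three positive and five negative crossings.}
\label{fig:knot}
\end{figure}

\begin{defn}
Let $c$ be a knot in a closed $3$-manifold which contains an incompressible torus.
The \emph{hitting number} of $c$ is the minimum of $\#(c\cap\Theta')$ over all
incompressible tori $\Theta'$ transverse to $c$.
\end{defn}

\begin{lem}\label{lem:hitting}
Let $n\neq-4$, and let $c\subset T\setminus\{p\}$ be a straight simple closed
curve of class $r\mu+s\lambda$. Then $M_K(n)$ contains an incompressible torus,
and the hitting number of $c$ in $M_K(n)$ is $2|s|$.
\end{lem}

Assuming this lemma, we finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge0$. Theorem~\ref{thm:construction} gives knots $J_k$ with
$X_{J_k}(n)\approx X_{J_0}(n)$. By Lemma~\ref{lem:hitting}, the hitting number of
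$J_k^*$ in $M_{J_k}(n)$ is $2s_k$. For our fixed $n$, this number depends only on
the knot type of $J_k$. From
\[ s_{k+1}-s_k=ns_k+(s_k-s_{k-1}) \]
we see by induction that $0=s_0<s_1<s_2<\cdots$. Hence the $J_k$ are pairwise
distinct.

The $(-n)$-trace of the mirror image of a knot is its $n$-trace with the
orientation reversed. So the mirror images of the $J_k$ prove the theorem
for $-n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hitting}}\label{ssec:lemma}

We use the following classical facts.
\begin{enumerate}
\item[(F1)]
In the exterior of a nontrivial torus knot $T_{u,v}$, every incompressible torus
is boundary-parallel, and every essential annulus has boundary slope $uv$
(see~\cite{Tsau}).
\item[(F2)]
In an amalgamated product $G_+*_PG_-$, a product of $2s\geq2$ elements taken
alternately from $G_-\setminus P$ and $G_+\setminus P$ is not conjugate to a
product of fewer than $2s$ elements of $G_+\cup G_-$
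(see~\cite[Chapter IV, Theorem 2.8]{LS}).
\end{enumerate}

Put $M=M_K(n)$. Apply Lemma~\ref{lem:sum} to $T_{2,3}$ and $T_{2,-5}$ in
$S^3\sqcup S^3$, with framings $6$ and $n-6$. It shows that $M$ is the union of
the exteriors $E_+$ of $T_{2,3}$ and $E_-$ of $T_{2,-5}$ along a torus $\Theta$,
with the slope $6$ on $\partial E_+$ glued to the slope $n-6$ on $\partial E_-$.
Within the exterior of $K$, the torus $\Theta$ coincides with $S$, with $E_+$ on
its left and $E_-$ on its right. Both pieces are irreducible and have
incompressible boundary. So $M$ is irreducible, $\Theta$ is incompressible, and
\[ \pi_1(M)=G_+*_PG_-,\qquad G_\pm=\pi_1(E_\pm),\qquad P=\pi_1(\Theta)\cong\Z^2 . \]

\begin{claim}\label{clm:unique}
Every incompressible torus $\Theta'$ in $M$ is isotopic to $\Theta$.
\end{claim}

\begin{proof}
Isotope $\Theta'$ to meet $\Theta$ transversely in as few circles as possible. If
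any circles remain, they cut $\Theta'$ into essential annuli lying alternately in
$E_+$ and $E_-$. By (F1), the circles have slope $6$ on $\partial E_+$ and slope
$-10$ on $\partial E_-$. Then $n-6=-10$, contrary to $n\neq-4$. So $\Theta'$ lies
in $E_+$ or $E_-$, and it is parallel to $\Theta$ by (F1).
\end{proof}

Orient $c$ so that $s\geq0$. The sphere $S$ meets $T$ in two meridians. One, which
we call $\alpha$, encircles the upper inner arc and contains $p$. The other
encircles the lower outer arc, and we take it as $\mu$. If $s=0$, then $c$ can be
pushed off both, and its hitting number is $0$. Suppose that $s\geq1$. Then $c$
crosses each of them $s$ times, so it meets $\Theta$ in $2s$ points. By
Claim~\ref{clm:unique}, it suffices to show that no curve homotopic to $c$ meets
$\Theta$ transversely in fewer points.

Let $\ell\subset T$ be the longitude obtained by lifting $H_0$ toward the reader.
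It misses $b$, which lies in the page. Take $\ell\cap\mu$ as the base point. The
annulus $T\setminus\alpha$ has core $\mu$, and $c$ crosses the arc
$\alpha\setminus\{p\}$ exactly $s$ times, always in the same direction as $\ell$.
So $c$ is freely homotopic in $T\setminus\{p\}$ to
\[ \ell\mu^{m_1}\,\ell\mu^{m_2}\cdots\ell\mu^{m_s} \]
for some integers $m_i$. Join $\ell\cap\alpha$ to the base point by a segment in
$S$ above the page. This segment closes up the right and left halves of $\ell$ to
loops $x\in G_-$ and $y\in G_+$ with $\ell=xy$.

\begin{claim}\label{clm:xy}
Neither $x$ nor $y$ lies in $P$.
\end{claim}

\begin{proof}
Consider the Wirtinger presentation of $G_-$ given by the right half of the
diagram of $K$. The loop $\mu$ is the generator belonging to the outer arc. The
right half of $\ell$ follows $K$ from the outer arc, through the box, to the inner
arc. Sliding $\mu$ along it shows that $x^{-1}\mu x$ is the generator belonging to
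the inner arc. These are the generators of the two strands entering the box, so
they generate $G_-$. Since $G_-$ is not abelian, $x$ does not commute with $\mu$.
But $P$ is abelian and contains $\mu$, so $x\notin P$. In the same way, $\mu$ and
$y\mu y^{-1}$ generate the nonabelian group $G_+$, so $y\notin P$.
\end{proof}

Thus $c$ represents the conjugacy class of
\[ x\,(y\mu^{m_1})\;x\,(y\mu^{m_2})\cdots x\,(y\mu^{m_s}), \]
and by Claim~\ref{clm:xy} these $2s$ factors lie alternately in $G_-\setminus P$
and $G_+\setminus P$. A closed curve which meets $\Theta$ transversely in $d$
points is freely homotopic to a product of $\max(d,1)$ elements of $G_+\cup G_-$.
If the curve is homotopic to $c$, then $d\geq2s$ by (F2). This proves
Lemma~\ref{lem:hitting}. \qed

\begin{rem}
Replacing $n$ by $-4-n$ in \eqref{eq:s} changes only the signs of the $s_k$, so
$|s_k|$ is also strictly increasing for $n\leq-5$. Hence the single knot
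$T_{2,3}\#T_{2,-5}$ shares its $n$-trace with infinitely many knots for every
$n\notin\{-1,-2,-3,-4\}$.
\end{rem}

\end{document}
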